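# Robust Estimates of Covariance Matrices in the Large Dimensional Regime Without a Fourth Moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article studies the robust scatter estimators of Maronna and Tyler when the population size $N$ and the sample size $n$ grow with $N/n\to c\in(0,1)$, and the samples are made of independent heavy-tailed entries. For light tails these estimators are known to be equivalent to the sample covariance matrix. We determine how they behave once that matrix breaks down. For entries with $2+\eta$ moments, we give necessary and sufficient tail conditions for the largest eigenvalue to converge to the Marčenko–Pastur edge, and for it to stay bounded. For Tyler's estimator, the critical tail indices are $2+2/(\lfloor c^{-1/2}\rfloor+1)$ and $2+2/\lceil c^{-1}\rceil$, against $4$ for the sample covariance matrix. Between these thresholds the largest eigenvalue climbs an explicit staircase. Below them it has a Fréchet limit. For regularly varying entries of index $\alpha<2$, the weights no longer concentrate, and we prove that the spectrum of Tyler's estimator still has a deterministic limit, which depends only on $\alpha$ and $c$.

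## I. Introduction

Source detection and subspace estimation are usually performed on the eigenvalues and eigenvectors of the sample covariance matrix (SCM) $\hat S_N=\frac1n\sum_{i=1}^n x_ix_i^{\mathsf T}$ of observations $x_1,\dots,x_n\in\mathbb R^N$. Suppose that $N/n\to c$ and that the entries of the $x_i$ are independent and identically distributed (i.i.d.) copies of a standardized variable $\xi$. The spectrum of $\hat S_N$ then follows the Marčenko–Pastur law [2]. Its largest eigenvalue tends in probability to the edge of that law if and only if $t^4P(|\xi|>t)\to0$ [3]. For a tail index $\alpha\in(2,4)$, it grows like $n^{4/\alpha-1}$ and hides any signal of bounded power [4]. For $\alpha<2$, the limiting distribution itself changes [5].

Robust M-estimators were designed for impulsive data of this kind. The estimators of Maronna [6] and Tyler [7] solve
$$
\hat C_N=\frac1n\sum_{i=1}^n u(d_i)\,x_ix_i^{\mathsf T},\qquad d_i=\frac1N x_i^{\mathsf T}\hat C_N^{-1}x_i, \tag{1}
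$$
for a nonincreasing function $u$. Their study in the random matrix regime began with Couillet, Pascal and Silverstein [1]. For independent entries with $8+\eta$ moments, they proved that a multiple of $\hat C_N$ approaches $\hat S_N$ in spectral norm. The theory was then extended to elliptical samples [8], Tyler's estimator [9], outlying observations [10] and concentrated vectors [11], and it was made non-asymptotic in [12].

These works rely on the concentration of quadratic forms. A regular sample may have a heavy-tailed length, but its direction must be light-tailed. This excludes noise that strikes individual coordinates. In the model of [1], the estimators are therefore understood exactly where they bring no first order gain over the SCM. It is even argued in [1] that a finite fourth moment is close to necessary for robust estimation to be meaningful in this regime.

We show that this is not so, and we compute the gain. The governing fact is that, by (1), the statistical leverage of a sample is asymptotically at most $\omega=c\sup_s su(s)$. One huge entry suffices to ruin the SCM. To move an eigenvalue of $\hat C_N$, several samples must carry huge entries in the same coordinate. A group of $m$ such samples has total leverage $m\omega$. It creates an isolated eigenvalue when $m\omega>\sqrt c$ and an unbounded one when $m\omega\ge1$. Such groups appear when the tail index falls below $2+2/m$. Theorems 1 and 2 turn this picture into sharp statements.

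For infinite variance, the weights $u(d_i)$ remain random and coupled in the limit. Theorem 3 shows that Tyler's estimator nevertheless has a universal limiting spectrum. To our knowledge, this is the first such result obtained without any concentration of quadratic forms.

The closest earlier results concern sample correlation matrices. Staircase transitions for their extreme eigenvalues were found recently in [13], see also [14], and their limiting spectrum under infinite variance is given in [15]. There, each vector is divided by its own norm. Here the weights solve a system of $n$ coupled equations, and this feedback is what produces the second threshold.

Several of our tools are borrowed. Separating heavy from light entries is standard [4], [14]. We control the light part with the universality theorem of Brailovskaya and van Handel [16]. Our comparison of the extreme weights develops an argument of [1]. For Theorem 3 we use local weak convergence [17], the distance-to-subspace method of [18], and the link between Tyler's estimator and expansion found in [19].

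Section II states the results and applies them to source detection. Section III concludes. The proofs are in the appendices.

*Notations:* The eigenvalues of a symmetric $N\times N$ matrix are $\lambda_1\le\dots\le\lambda_N$, and $\preceq$ is the semidefinite order. The norm $\|\cdot\|$ is spectral for matrices and Euclidean for vectors, and $\|\cdot\|_F$ is the Frobenius norm. We write $Y_I$ for the columns of $Y$ indexed by $I$. The Marčenko–Pastur law is $\mu_c$, with support $[\lambda_-,\lambda_+]$, $\lambda_\pm=(1\pm\sqrt c)^2$. Limits of random quantities, including $o(1)$ terms, are in probability, and "w.h.p." means with probability tending to one. The constants $C$ and $\kappa$ are positive, do not depend on $n$, and may change from line to line.

## II. Main results

### A. Theoretical results

Let $x_i=A_Ny_i$, with $A_N\in\mathbb R^{N\times N}$ invertible, and put $C_N=A_NA_N^{\mathsf T}$, $Y=[y_1,\dots,y_n]$ and $\phi(s)=su(s)$. We consider two kinds of function $u$.

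- **(M)** The function $u$ is nonnegative, continuous and nonincreasing on $[0,\infty)$. The function $\phi$ is nondecreasing with supremum $\phi_\infty\in(1,\infty)$, and is increasing wherever $\phi<\phi_\infty$. This is the class of [1]. We normalize $\phi(1)=1$, which only rescales $\hat C_N$.
- **(T)** We take $u(s)=1/s$, so that $\phi\equiv\phi_\infty=1$. This is Tyler's estimator. We fix its free scale by $\frac1n\sum_i(1+d_i)^{-1}=\frac12$.

We use the following assumptions.

**A1.** The entries of $Y$ are i.i.d. copies of a real variable $\xi$ without atoms. We write $\bar F(t)=P(|\xi|>t)$.

**A2.** $N=N(n)$ and $c_N=N/n\to c\in(0,1)$.

**A3.** $\mathrm E\xi=0$, $\mathrm E\xi^2=1$, and $\mathrm E|\xi|^{2+\eta}<\infty$ for some $\eta>0$.

Under A1 the samples are almost surely in general position, so Tyler's estimator exists and is unique for $n>N$ [7], [20]. In case (M), a large multiple of Tyler's distances is a supersolution of the equations for the $d_i$. Monotone iteration from it gives a solution of (1), as in [1]. Our results hold for any choice of solution.

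We state them for the whitened estimator $\hat\Sigma_N=A_N^{-1}\hat C_NA_N^{-\mathsf T}$. It has the same eigenvalues as $C_N^{-1}\hat C_N$, and it solves (1) for the samples $y_i$. Define
$$
\omega=c\phi_\infty,\qquad k_0=\Big\lfloor\frac{\sqrt c}{\omega}\Big\rfloor+1,\qquad k=\Big\lceil\frac1\omega\Big\rceil,\qquad \alpha_m=2+\frac2m,
$$
and
$$
\Lambda(p)=\begin{cases}(1+\sqrt c)^2,&0\le p\le\sqrt c,\\[4pt] \dfrac{(1-c)^2\,p}{(1-p)(p-c)},&\sqrt c<p<1,\\[8pt] \infty,&p\ge1.\end{cases}
$$
The function $\Lambda$ is continuous on $[0,1)$ and increasing on $[\sqrt c,1)$.

**Theorem 1.** *Assume A1–A3, with $u$ of type (M) or (T). Then the following hold.*

*(I) The eigenvalue distribution of $\hat\Sigma_N$ tends to $\mu_c$, and $\lambda_1(\hat\Sigma_N)\to(1-\sqrt c)^2$.*

*(II) $\lambda_N(\hat\Sigma_N)\to(1+\sqrt c)^2$ if and only if $t^{\alpha_{k_0}}\bar F(t)\to0$ as $t\to\infty$.*

*(III) $\lambda_N(\hat\Sigma_N)$ is bounded in probability if and only if $t^{\alpha_k}\bar F(t)$ is bounded.*

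*(IV) If $t^{\alpha_{m+1}}\bar F(t)\to0$ and $t^{\alpha_m}\bar F(t)\to\infty$ for an integer $m\ge1$, then $\lambda_N(\hat\Sigma_N)\to\Lambda(m\omega)$.*

*Proof:* See Appendix A. ∎

Beyond the threshold in (III), the largest eigenvalue has an explicit extreme value law. Suppose that $\omega<1$ and $k\omega>1$. For $d\ge1$, set
$$
\pi(d)=1-\big(1-c\phi(d)\big)\Big(1+\frac{c\,u(d)}{1-c}\Big),\qquad \chi(d)=\pi(d)\Big(c+\frac{1-c}{u(d)}\Big).
$$
For $z\in(0,\infty)^k$, Appendix B shows that the system
$$
z_i=\sigma\chi(d_i)\quad(1\le i\le k),\qquad \sum_{i=1}^k\pi(d_i)=1 \tag{2}
$$
has a unique solution with $\sigma>0$ and all $d_i>1$. We put $\Theta(z)=\sum_iz_iu(d_i)$.

**Theorem 2.** *Assume A1–A3, with $u$ of type (M) or (T), $\omega<1$ and $1/\omega\notin\mathbb N$. Let $\bar F$ be regularly varying with index $-\alpha$, where $2<\alpha<\alpha_k$. Define $b_n=n^{\alpha_k/\alpha-1+o(1)}$ by $N\big(n\bar F(\sqrt{nb_n})\big)^k=1$. Then, for $x>0$,*
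$$
P\big(\lambda_N(\hat\Sigma_N)\le xb_n\big)\to\exp\big(-\vartheta\,x^{-k\alpha/2}\big),
$$
*where*
$$
\vartheta=\frac1{k!}\int_{\{\Theta>1\}}\prod_{i=1}^k\frac\alpha2z_i^{-\alpha/2-1}\,dz\in(0,\infty).
$$

*Proof:* See Appendix B. ∎

Our last theorem needs no moment, centering or symmetry assumption.

**Theorem 3.** *Assume A1–A2, with $u$ of type (T). Let $\bar F$ be regularly varying with index $-\alpha$, where $0<\alpha<2$, and define $a_n$ by $n\bar F(a_n)=1$. There are probability measures $\mu_{\alpha,c}$ and $\nu_{\alpha,c}$ on $(0,\infty)$, depending only on $\alpha$ and $c$, with the following properties.*

*(I) The eigenvalue distribution of $na_n^{-2}\hat\Sigma_N$ tends to $\mu_{\alpha,c}$.*

*(II) The empirical distribution of the weights $u(d_i)$ tends to $\nu_{\alpha,c}$, which is not a point mass.*

*Proof:* See Appendix D. ∎

For $\bar F(t)$ asymptotically proportional to $t^{-\alpha}$, and $\alpha$ different from every $\alpha_m$, the three theorems give the following diagram.

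| Tail index | Behavior of the robust estimator |
|---|---|
| $\alpha>\alpha_{k_0}$ | no eigenvalue away from $[\lambda_-,\lambda_+]$ |
| $\alpha_k<\alpha<\alpha_{k_0}$ | $\lambda_N\to\Lambda\big(\omega\lfloor2/(\alpha-2)\rfloor\big)\in(\lambda_+,\infty)$ |
| $2<\alpha<\alpha_k$ | $\lambda_N\to\infty$, with a Fréchet law of index $k\alpha/2$ under the conditions of Theorem 2 |
| $\alpha<2$ | limiting law $\mu_{\alpha,c}$ in case (T) |

For the SCM both thresholds equal $4$, and the Fréchet index is $\alpha/2$ [4]. Robust weighting thus multiplies this index by $k$.

The thresholds depend on $u$ only through $\phi_\infty$, and they are lowest for Tyler's estimator. For that estimator a finite third moment always suffices in (II), and both thresholds tend to $2$ as $c\to0$. In the other direction, a function with $\phi_\infty>1/\sqrt c$ gains nothing over the SCM in (II). A function with $\phi_\infty\ge1/c$ gains nothing in (III) either.

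As an example, let $\xi$ be a standardized Student variable with three degrees of freedom. The largest eigenvalue of the SCM is then of order $n^{1/3}$. That of Tyler's estimator is bounded in probability for every $c<1$, and it tends to $(1+\sqrt c)^2$ exactly when $c\le1/4$.

### B. Application example

Consider $r$ sources observed by an array of $N$ sensors, with
$$
C_N=I_N+\sum_{\ell=1}^r\theta_\ell s_\ell s_\ell^{\mathsf T},\qquad A_N=C_N^{1/2}.
$$
The vectors $s_\ell$ are deterministic and orthonormal, and $\theta_1>\dots>\theta_r>\sqrt c$ are fixed. Let $\hat e_\ell$ be a unit eigenvector of $\hat C_N$ for its $\ell$-th largest eigenvalue.

**Corollary 1 (Robust detection).** *Assume A1–A3 and $t^{\alpha_{k_0}}\bar F(t)\to0$. Then, for $\ell\le r$,*
$$
\lambda_{N+1-\ell}(\hat C_N)\to(1+\theta_\ell)\Big(1+\frac c{\theta_\ell}\Big),\qquad (\hat e_\ell^{\mathsf T}s_\ell)^2\to\frac{1-c/\theta_\ell^2}{1+c/\theta_\ell},
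$$
*and all other eigenvalues of $\hat C_N$ are at most $\lambda_++o(1)$.*

*Proof:* See Appendix E. ∎

These are the limits that the SCM achieves for Gaussian data [21]. Counting the eigenvalues of $\hat C_N$ slightly above $\lambda_+$ therefore recovers the number of sources. Inverting the two formulas gives consistent estimates of their powers and of the eigenvector bias. This holds in a range of tails where the largest eigenvalue of the SCM diverges. By Theorem 1-(II), the tail condition cannot be weakened, since otherwise pure noise produces false detections.

## III. Conclusion

For samples with independent entries, robust estimators of scatter separate from the SCM when the fourth moment fails, and the gain is set by the maximal leverage $c\phi_\infty$. We have found the exact tail conditions under which they keep the Gaussian spectral edge or stay bounded, and we have described the largest eigenvalue beyond these conditions. We have also shown that Tyler's estimator has a universal limiting spectrum for infinite variance.

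Some questions remain open. The boundary case $\alpha=2$ is not covered, and Theorem 2 excludes integer values of $1/\omega$. The proof of Theorem 3 approximates $\mu_{\alpha,c}$ to any accuracy by a finite computation on a Poisson tree, but it gives no closed form. Theorem 2 suggests that the tail index of $\mu_{\alpha,c}$ is $k\alpha/2$, which we have not proved.

## Appendix A: Proof of Theorem 1

Write $w_i=u(d_i)>0$ and $W=\operatorname{diag}(w_i)$, so that $\hat\Sigma_N=\frac1nYWY^{\mathsf T}$. Let $\mathcal U\subset\mathbb R^n$ be the row space of $Y$. The *leverages* $h_i$ are the diagonal entries of the orthogonal projector on $W^{1/2}\mathcal U$:
$$
h_i=w_i\,y_i^{\mathsf T}(YWY^{\mathsf T})^{-1}y_i=\max_{z\in\mathcal U\setminus\{0\}}\frac{w_iz_i^2}{\sum_lw_lz_l^2}. \tag{3}
$$
For fixed weights, deleting rows of $Y$ decreases the leverages, and deleting columns increases those that remain. Equation (1) gives
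$$
h_i=c_N\phi(d_i)\le\omega+o(1). \tag{4}
$$

We set $\gamma=1/(1-c)$ and $f(x)=x/(1+x)$. The function $f$ is operator monotone, and $f(\beta x)\le\beta f(x)$ for $\beta\ge1$. Let $g(x)=\int(s-x)^{-1}\mu_c(ds)$. Then $g(0)=\gamma$, and $x\mapsto-1/g(x)$ maps $(\lambda_+,\infty)$ onto $(c+\sqrt c,\infty)$ with inverse $\theta\mapsto\theta+\theta/(\theta-c)$.

For nonnegative matrices, $M\simeq M'$ means $(1-o(1))M'\preceq M\preceq(1+o(1))M'$. All $o(1)$ terms are uniform in the sample indices.

### Step 1: heavy and light entries

We may assume $\eta\le1$. Put $\delta=\eta/8$ and $L=n^{1/2-\delta}$. By A3,
$$
\bar F(L)\le Cn^{-1-\delta},\qquad \big|\mathrm E\,\xi1_{|\xi|\le L}\big|\le CL^{-1-\eta}=o(n^{-1/2}).
$$
Call an entry of $Y$ *heavy* if its modulus exceeds $L$. Let $H$ be the matrix of the heavy entries divided by $\sqrt n$, with zeros elsewhere. Let $\mathcal G$ be the bipartite graph on rows and columns whose edges are the heavy entries. Let $J$ and $T$ be the sets of rows and columns that meet an edge.

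A connected graph with $e$ edges has at most $e+1$ vertices. Hence, for $t\ge L$,
$$
\mathrm E\,\#\{\text{connected subgraphs with $e$ edges, all of modulus}>t\}\le C_e\,n^{e+1}\bar F(t)^e. \tag{5}
$$
Take $t=L$. W.h.p., $|J|+|T|=o(n)$ and the components of $\mathcal G$ have a bounded number of edges. Consequently, any matrix supported on $\mathcal G$ with entries of modulus at most $M$ has norm at most $CM$.

Call a $p\times q$ matrix, $p,q\le n$, *light* if its entries are i.i.d. with the law of $\xi$ conditioned on $|\xi|\le L$ and then standardized. Such entries are bounded by $2L$ and have bounded moments of order $2+\eta$.

**Lemma 1.** *Let $Z$ be a light $p\times q$ matrix, with $p/n$ and $q/n$ convergent.*

*(a) For each $\varepsilon>0$, with probability $1-O(n^{-2})$, the $\min(p,q)$ singular values of $Z$ lie between $|\sqrt q-\sqrt p|-\varepsilon\sqrt n$ and $\sqrt q+\sqrt p+\varepsilon\sqrt n$.*

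*Suppose now that $p/n\to c$ and $q/n\to1$. Put $S=\frac1nZZ^{\mathsf T}$ and $P=Z^{\mathsf T}(ZZ^{\mathsf T})^{-1}Z$.*

*(b) If $O$ is deterministic with $o(n)$ orthonormal columns and $x\in\mathbb R\setminus[\lambda_-,\lambda_+]$, then $\|O^{\mathsf T}(S-x)^{-1}O-g(x)I\|\to0$.*

*(c) We have $\max_i|P_{ii}-c|\to0$. Moreover, w.h.p., $\sum_{l\in I}P_{il}^2\ge\kappa$ for every $i$ and every set $I\not\ni i$ with $|I|\ge0.4n$.*

*Proof:* See Appendix C. ∎

Replace each heavy entry of $Y$ by an independent draw from the conditioned law, and standardize. This produces a light matrix $Z$, independent of $H$, such that
$$
n^{-1/2}Y=n^{-1/2}Z+H+E,\qquad \|E\|\to0. \tag{6}
$$
Indeed, the mean, the change of variance and the resampled entries each contribute $o(1)$ in norm. We always apply Lemma 1 conditionally on $H$.

### Step 2: the weights

We prove that
$$
\min_{i\le n}d_i\ge1-o(1),\qquad \max_{i\notin T}|d_i-1|\to0. \tag{7}
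$$
In particular, $\max_iw_i\le1+o(1)$ and $\max_{i\notin T}|w_i-1|\to0$.

Consider any subspace $\mathcal U$ with projector $P$, and any positive weights. If $w_i$ is the largest weight, take for $z$ in (3) the $i$-th column of $P$. Since $a^2/(a-b)\ge a+b$ for $0\le b<a$,
$$
h_i\ge P_{ii}+\sum_l\Big(1-\frac{w_l}{w_i}\Big)P_{il}^2.
$$
The orthogonal complement of $W^{1/2}\mathcal U$ is $W^{-1/2}\mathcal U^\perp$. Applying the same inequality to it shows that, if $w_j$ is the smallest weight,
$$
h_j\le P_{jj}-\sum_l\Big(1-\frac{w_j}{w_l}\Big)P_{jl}^2.
$$

Let $P'$ be the projector on the row space of $Y$ with the rows in $J$ deleted. Let $P''$ be the analogous projector with the columns in $T$ deleted instead. By (6) and Lemma 1-(a), each is within $o(1)$ in norm of the projector of a light matrix. Both therefore satisfy Lemma 1-(c).

Let $i$ minimize $d_l$ over all indices, and let $j$ maximize $d_l$ over $l\notin T$. Since $u$ is nonincreasing, (4) and the monotonicity of the leverages give
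$$
c_N\phi(d_i)\ge c-o(1)+\sum_l\Big(1-\frac{w_l}{w_i}\Big)P_{il}'^2,\qquad
c_N\phi(d_j)\le c+o(1)-\sum_{l\notin T}\Big(1-\frac{w_j}{w_l}\Big)P_{jl}''^2.
$$
All terms of both sums are nonnegative. In case (M), $\phi$ is increasing near $1$, and (7) follows.

In case (T), both sums must be $o(1)$. Among the indices outside $T\cup\{i,j\}$, either $0.4n$ have $w_l\le\sqrt{w_iw_j}$, or $0.4n$ have $w_l\ge\sqrt{w_iw_j}$. By Lemma 1-(c), one of the sums is then at least $\kappa(1-\sqrt{w_j/w_i})$. Hence $w_j/w_i\to1$, and the normalization in (T) gives (7).

### Step 3: reduction to the heavy entries

Put $U=n^{-1/2}Y_T$, $B=UW_TU^{\mathsf T}$ and $S=\frac1nZ_{T^c}Z_{T^c}^{\mathsf T}$, where $W_T$ is the block of $W$ indexed by $T$. By (6) and (7),
$$
\hat\Sigma_N=\tilde S+B,\qquad \|\tilde S-S\|\to0. \tag{8}
$$
The matrix $B$ is nonnegative and has rank $o(n)$. The Marčenko–Pastur theorem and Lemma 1-(a) then prove Part (I).

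From now on we regard $H$ as having columns indexed by $T$. Apply Lemma 1-(a) to the $J\times T$ and $J^c\times T$ blocks of $Z$. Uniformly over unit vectors $z$, the coordinates of $Uz$ in $J$ are within $o(1)$ in norm of those of $Hz$. The remaining coordinates have squared norm $c+o(1)$. Therefore
$$
U^{\mathsf T}U\simeq H^{\mathsf T}H+cI. \tag{9}
$$

Given $H$, the matrix $U$ is independent of $S$. So Lemma 1-(b) applies to an orthonormal basis of its range, whatever the dependence of $W_T$ on $S$. Taking $x=0$, we get
$$
K':=W_T^{1/2}U^{\mathsf T}\tilde S^{-1}UW_T^{1/2}\;\simeq\;K:=\gamma\,W_T^{1/2}(H^{\mathsf T}H+cI)W_T^{1/2}.
$$
The matrix $K$ is block diagonal, with one block for each component of $\mathcal G$. By the matrix inversion lemma, the leverages of the columns in $T$ are the diagonal entries of $f(K')$. Since $f$ is operator monotone,
$$
f(K)_{ii}=c\,\phi(d_i)+o(1)\le\omega+o(1),\qquad i\in T. \tag{10}
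$$

Next, (9) gives $\|B\|=(1+o(1))\|K\|/\gamma$. For fixed $x>\lambda_+$, w.h.p., $\lambda_N(\hat\Sigma_N)<x$ is equivalent to $\|B^{1/2}(x-\tilde S)^{-1}B^{1/2}\|<1$. By Lemma 1-(b), this norm equals $(|g(x)|+o(1))\|B\|$. We also have $|\lambda_N(\hat\Sigma_N)-\|B\||\le C$ and $\lambda_N(\hat\Sigma_N)\ge\lambda_+-o(1)$.

For $\theta=(1-c)p/(1-p)$, the condition $\theta>c+\sqrt c$ reads $p>\sqrt c$, and in that case $\theta+\theta/(\theta-c)=\Lambda(p)$. We conclude that
$$
\lambda_N(\hat\Sigma_N)=(1+o(1))\,\Lambda\big(f(\|K\|)\big), \tag{11}
$$
with $\|K\|=0$ if $T$ is empty.

### Step 4: bounds on $K$

Let $H^M$ be $H$ with its entries of modulus at most $M$ set to zero.

**Lemma 2.** *Suppose that every component of the graph of $H^M$ that has an edge contains at most $m$ columns.*

*(a) If $M\le1$, then $f(\|K\|)\le\max(c,m\omega)+CM+o(1)$.*

*(b) If $M\ge1$ and $m=k-1$, then $\|K\|\le CM^2$.*

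*The same holds for each block of $K$, if the hypothesis holds within the corresponding component of $\mathcal G$.*

*Proof:* Define $K^M$ like $K$, with $H^M$ in place of $H$. Since $\|H-H^M\|\le CM$,
$$
\beta K^M\preceq K\preceq\beta^{-1}K^M,\qquad \beta=(1+CM)^{-2}.
$$
By operator monotonicity and (10), every diagonal entry of $f(\beta K^M)$ is at most $\omega+o(1)$.

The matrix $K^M$ is block diagonal. A column without edges gives a $1\times1$ block $\gamma cw_i\le\gamma c+o(1)$, and $f(\gamma c)=c$. Every other block of $f(\beta K^M)$ has trace, and hence norm, at most $m\omega+o(1)$. Thus
$$
f(\beta\|K^M\|)\le\max(c,m\omega)+o(1).
$$
Part (a) follows from $f(\|K\|)\le\beta^{-2}f(\beta\|K^M\|)$. In Part (b), $(k-1)\omega<1$, so $\|K^M\|\le CM^2$. Since the weights are bounded, $\|K\|\le2\|K^M\|+CM^2$. ∎

An *$m$-star* is a component of $\mathcal G$ made of one row and $m$ columns.

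**Lemma 3.** *For $p<\min(1,m\omega)$, there is $M$ such that, w.h.p., the presence of an $m$-star whose entries in $H$ all have modulus above $M$ implies $f(\|K\|)\ge p$.*

*Proof:* Suppose that $f(\|K\|)<p$, that is, $\|K\|<R:=p/(1-p)$. Let $a\in\mathbb R^m$ list the entries of the star, and let $W_*$ be the diagonal matrix of its weights. Its block is
$$
K_*=\gamma W_*^{1/2}(aa^{\mathsf T}+cI)W_*^{1/2}. \tag{12}
$$
The diagonal of $K_*$ shows that $u(d_i)=w_i\le R/M^2$ on the star. As $u$ is positive and nonincreasing, these $d_i$ are large when $M$ is large. Given $\varepsilon>0$, (10) then yields $\operatorname{tr}f(K_*)\ge m\omega-\varepsilon$ for large $M$.

All eigenvalues of $K_*$ but one are at most $\gamma cR/M^2$. Hence $f(\|K_*\|)\ge m\omega-2\varepsilon$ for large $M$, which is a contradiction for small $\varepsilon$. ∎

### Step 5: counting

For fixed $M$, put $t=M\sqrt n$ and
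$$
\rho_m(M)=n^{m+1}\bar F(t)^m=\big(M^{-\alpha_m}t^{\alpha_m}\bar F(t)\big)^m.
$$
A component that has an edge and at least $m+1$ columns has at least $m+1$ edges. By (5), the hypothesis of Lemma 2 therefore fails with probability at most $C\rho_{m+1}(M)$.

Conversely, since $n\bar F(L)\to0$, a given row has exactly $m$ heavy entries, all of modulus above $t$, with probability $(1+o(1))(n\bar F(t))^m/m!$. The rows are independent, so such a row exists with probability at least $1-e^{-\kappa\rho_m(M)}$. The columns of the first such row contain another heavy entry with probability $O(n\bar F(L))=o(1)$. Thus the star of Lemma 3 is present with probability at least
$$
1-e^{-\kappa\rho_m(M)}-o(1). \tag{13}
$$

*Part (IV).* For each $M$ we have $\rho_{m+1}(M)\to0$ and $\rho_m(M)\to\infty$. Lemma 2-(a) with small $M$ and Lemma 3 with large $M$ give $f(\|K\|)\to\min(1,m\omega)$. Now use (11).

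*Part (II).* If the tail condition holds, Lemma 2-(a) with $m=k_0-1$ gives $f(\|K\|)\le\sqrt c+o(1)$, and (11) concludes.

If it fails, choose $p\in(\sqrt c,\min(1,k_0\omega))$, and let $M$ be given by Lemma 3. There are $t_j\to\infty$ along which $t_j^{\alpha_{k_0}}\bar F(t_j)$ is bounded below. Along $n=\lfloor(t_j/M)^2\rfloor$, the probability (13) with $m=k_0$ is bounded below. On that event, $\lambda_N(\hat\Sigma_N)\ge\Lambda(p)-o(1)$, and $\Lambda(p)>\lambda_+$.

*Part (III).* If $t^{\alpha_k}\bar F(t)$ is bounded, Lemma 2-(b) gives $\|K\|\le CM^2$ outside an event of probability $CM^{-k\alpha_k}+o(1)$. This proves tightness.

If it is unbounded, fix any $p<1$. The preceding argument, with $m=k$, gives a subsequence along which (13) tends to one. Along it, w.h.p., $\lambda_N(\hat\Sigma_N)\ge\Lambda(p)-o(1)$. Since $\Lambda(p)\to\infty$ as $p\to1$, the sequence is not tight. ∎

## Appendix B: Proof of Theorem 2

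*The function $\Theta$.* Both factors in $1-\pi(d)$ are positive and nonincreasing. They cannot both be constant on an interval, since $\phi(d)/u(d)=d$. Hence $\pi$ increases continuously from $\pi(1)=0$ to $\pi(\infty)=\omega$, and $\chi$ is an increasing bijection from $[1,\infty)$ onto $[0,\infty)$.

The map $\sigma\mapsto\sum_i\pi(\chi^{-1}(z_i/\sigma))$ decreases from $k\omega>1$ to $0$. So (2) has a unique solution, and $\Theta$ is continuous and homogeneous of degree one.

At this solution, every $\pi(d_i)$ is at least $1-(k-1)\omega>0$, and the smallest is at most $1/k<\omega$. Thus $\sigma$ is comparable to $\min_iz_i$. Since $z_iu(d_i)=\sigma\pi(d_i)(cu(d_i)+1-c)$, so is $\Theta(z)$. It follows that $0<\vartheta<\infty$.

*One star.* Consider a $k$-star with $a_i^2/b_n\to z_i\in(0,\infty)$. Set
$$
D_i=1+c\gamma w_i,\qquad s_i=\frac{\gamma w_ia_i^2}{D_i},\qquad p_i=\frac{s_i}{1+\sum_ls_l}.
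$$
The matrix inversion lemma applied to (12) gives $1-f(K_*)_{ii}=(1-p_i)/D_i$. By (10), $p_i=\pi(d_i)+o(1)$.

Pass to a subsequence along which each $d_i$ converges in $[1,\infty]$, which (7) allows. The limits are not all infinite, since $\sum_ip_i\le1<k\omega$. Hence, along a further subsequence, $\sum_ls_l/b_n\to\sigma\in(0,\infty)$ and $\sum_ip_i\to1$. If some $d_i\to\infty$, then $s_i=o(b_n)$ and $p_i\to0$, which contradicts $\pi(\infty)=\omega$.

All the limits are therefore finite. They satisfy $\sigma\pi(d_i)=\gamma u(d_i)z_i/(1+c\gamma u(d_i))$, which is (2). By uniqueness,
$$
\frac{\|K_*\|}{\gamma b_n}=\frac1{b_n}\Big(\sum_iw_ia_i^2+O(1)\Big)\to\Theta(z). \tag{14}
$$
The subsequence argument also shows that this convergence is uniform for $z$ in compact sets.

*All stars.* Fix $\varepsilon>0$ and take $M=\sqrt{\varepsilon b_n}\to\infty$. By regular variation, $n\bar F(M\sqrt n)$ is of order $n^{-1/k}$. By (5), w.h.p. no component of $H^M$ has more than $k$ edges. A component with $k$ columns then has a single row. The expected number of such components that touch a further heavy entry is $O(n\bar F(L))=o(1)$. W.h.p. they are therefore $k$-stars of $\mathcal G$. By Lemma 2-(b), all other blocks of $K$ have norm at most $C\varepsilon b_n$.

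The rows are independent. So the vectors $(a_i^2/b_n)_{i\le k}$ of these stars converge to a Poisson process on $(\varepsilon,\infty)^k$ with the finite intensity $\frac1{k!}\prod_i\frac\alpha2z_i^{-\alpha/2-1}dz$.

By homogeneity, the set $\{\Theta>x\}$ has intensity $\vartheta x^{-k\alpha/2}$ and a null boundary. For small $\varepsilon$ it lies in $(\varepsilon,\infty)^k$. Finally, (11) gives $\lambda_N(\hat\Sigma_N)=(1+o(1))\|K\|/\gamma+O(1)$. Together with (14), and taking $\varepsilon$ small compared with $x$, this proves the theorem. ∎

## Appendix C: Proof of Lemma 1

Let $G$ be an independent standard Gaussian $p\times q$ matrix. For a deterministic symmetric matrix $D$ of bounded norm, apply Proposition 1 of Appendix F to
$$
\begin{pmatrix}D&Z/\sqrt n\\ Z^{\mathsf T}/\sqrt n&-I\end{pmatrix},
$$
and also to the same matrix with zero diagonal blocks. In both cases $\sigma\le1$, $\sigma_*\le2n^{-1/2}$ and $R\le2n^{-\delta}$. With $t=4\log n$, the spectra for $Z$ and for $G$ are within $o(1)$ of each other with probability $1-O(n^{-2})$.

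The second matrix gives the upper bound in (a). In the first, the Schur complement of $-I$ is $\frac1nZZ^{\mathsf T}+D$. We obtain the following transfer principle:

(∗) If $\|(\frac1nGG^{\mathsf T}+D)^{-1}\|\le C$ w.h.p., then $\|(\frac1nZZ^{\mathsf T}+D)^{-1}\|\le C'$ with probability $1-O(n^{-2})$.

*(a)* Assume $p\le q$, transposing if necessary. Apply (∗) with $D=-xI$, for $x$ in a compact interval $[0,x_0]$ below the Gaussian lower edge. Each such $x$ has a fixed neighborhood free of eigenvalues. Finitely many of these neighborhoods cover $[0,x_0]$, which gives the lower bound.

*(b)* Put $\mathcal R=(S-x)^{-1}$ and $M=O^{\mathsf T}\mathcal RO$. For the Gaussian matrix, rotation invariance lets us take $O$ uniformly distributed. Concentration on the sphere and a net of size $e^{o(n)}$ then give $\|M-g(x)I\|\to0$.

For real $s\notin\{0,g(x)\}$, let $D=-xI-s^{-1}OO^{\mathsf T}$. Then
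$$
(S+D)^{-1}=\mathcal R+\mathcal RO(s-M)^{-1}O^{\mathsf T}\mathcal R,\qquad O^{\mathsf T}(S+D)^{-1}O=s^2(s-M)^{-1}-sI.
$$
The first identity verifies the hypothesis of (∗). The second then shows, for the light matrix, that a fixed neighborhood of $s$ contains w.h.p. no eigenvalue of $M$. By (a), the eigenvalues of $M$ lie in a compact set that avoids zero. A finite covering argument proves (b).

*(c)* Fix $i$. Put $S_i=S-\frac1nz_iz_i^{\mathsf T}$ and $\zeta_l=\frac1nz_l^{\mathsf T}S_i^{-1}z_i$ for $l\ne i$. Then $\|\zeta\|^2=\frac1nz_i^{\mathsf T}S_i^{-1}z_i$, and
$$
P_{ii}=f(\|\zeta\|^2),\qquad P_{il}=\frac{\zeta_l}{1+\|\zeta\|^2}.
$$
By (a) and a union bound, w.h.p. all the $S_i$ have spectrum in $[\kappa,C]$, and all $\|z_l\|\ge\kappa\sqrt n$. By the Marčenko–Pastur theorem and interlacing, $\frac1n\operatorname{tr}S_i^{-1}\to c\gamma$ uniformly in $i$.

Condition on columns $z_l$, $l\ne i$, with these properties. For each $j$, the quantity $\max_{|I|=j}\|\zeta_I\|$ is a convex, $Cn^{-1/2}$-Lipschitz function of $z_i$. By Proposition 2, it is within $Cn^{-\delta}\sqrt{\log n}$ of its median with probability $1-O(n^{-2})$. This applies in particular to $\|\zeta\|$, whose mean square is $\frac1n\operatorname{tr}S_i^{-1}$. Hence $P_{ii}\to f(c\gamma)=c$ uniformly.

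Put $j=\lceil0.4n\rceil$ and
$$
Q=\min_{|I|=j}\|\zeta_I\|^2=\|\zeta\|^2-\max_{|I|=q-1-j}\|\zeta_I\|^2.
$$
By the same concentration, $Q$ is within $o(1)$ of a constant with probability $1-O(n^{-2})$. It remains to bound this constant from below.

There is $\varepsilon>0$ such that $P(|a^{\mathsf T}z_i|\le\varepsilon)\le0.1$ for all unit vectors $a$ and all large $n$. If all coordinates of $a$ are below a small constant, this follows from the Berry–Esseen theorem with $2+\eta$ moments. Otherwise, condition on all entries of $z_i$ except the one with the largest coefficient, and use that $\xi$ has no atoms.

The coefficient vector of $\zeta_l$ has norm at least $\kappa n^{-1/2}$. By Markov's inequality, with probability at least $2/3$, at most $0.3n$ of the $|\zeta_l|$ are below $\kappa\varepsilon n^{-1/2}$. In that case $Q\ge0.1\kappa^2\varepsilon^2$. A union bound over $i$ completes the proof. ∎

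## Appendix D: Proof of Theorem 3

Let $V=Y/a_n$, with columns $v_i$. For $t\in\mathbb R^n$, write $e^t=\operatorname{diag}(e^{t_i})$ and $B(t)=Ve^tV^{\mathsf T}$. Let $P(t)$ be the projector on the row space of $Ve^{t/2}$, and let $h(t)$ be its diagonal. The logarithms $t^*_i$ of Tyler's weights satisfy
$$
h(t^*)=c_N\mathbf 1,\qquad \frac1n\sum_if(e^{t_i^*})=\frac12,\qquad B(t^*)=na_n^{-2}\hat\Sigma_N.
$$
Differentiation gives
$$
\frac{d}{d\tau}h_i(t+\tau s)=\sum_lP_{il}(t+\tau s)^2(s_i-s_l). \tag{15}
$$
The Jacobian of $h$ is thus symmetric, with spectrum in $[0,1]$. Changing $r$ coordinates of $t$ changes $P(t)$ by a matrix of rank at most $2r$, and hence changes $h(t)$ by at most $2r$ in $\ell_1$ norm.

Call $t$ *$\eta$-balanced* if $\|h(t)-c_N\mathbf 1\|_1\le\eta n$. We show that all nearly balanced vectors are close to $t^*$, up to a shift. We then construct one by a local rule.

### Step 1: singular values of all submatrices

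**Lemma 4.** *For each $\varepsilon>0$ there are $R,\delta>0$ such that, w.h.p., the following hold. At most $\varepsilon n$ singular values of $V$ exceed $R$. For every $I\subset\{1,\dots,n\}$, at least $\min(|I|,N)-\varepsilon n$ singular values of $V_I$ exceed $\delta$.*

*Proof:* By Karamata's theorem and Potter's bounds [22], $P(\|v_i\|>x)\le Cx^{-\alpha/2}$ for $x\ge1$. Hadamard's and Chebyshev's inequalities then give, w.h.p.,
$$
\log\det(I+V^{\mathsf T}V)\le\sum_i\log(1+\|v_i\|^2)\le Cn. \tag{16}
$$
This proves the first claim.

Let $Q$ be a deterministic orthogonal projector of rank at least $\varepsilon n$, and let $v$ be a column of $V$. At least $\varepsilon n/2$ indices $j$ have $Q_{jj}\ge\varepsilon/2$. The probability that none of them has $|v(j)|>s$ is at most $\exp(-\varepsilon s^{-\alpha}/2)+o(1)$.

If one does, condition on the first such index $j$ and on the other coordinates. The event $\|Qv\|\le\delta_0$ confines $v(j)$ to an interval of length at most $2\delta_0\sqrt{2/\varepsilon}$. The conditional law of $|v(j)|/s$ tends to a Pareto law, which has no atoms. Choosing first $s$ and then $\delta_0<1$, we obtain $P(\|Qv\|\le\delta_0)\le\beta$ for any prescribed $\beta>0$. This holds uniformly in $Q$ for large $n$.

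Now fix $I$ with $|I|\le N-\varepsilon n$, and reveal its columns one at a time. The probability that more than $\varepsilon n$ of them fall within $\delta_0$ of the span of their predecessors is at most $2^n\beta^{\varepsilon n}$. For small $\beta$ this is at most $4^{-n}$, so w.h.p. it happens for no $I$.

Discard these columns. The singular values of the remaining matrix have product at least $\delta_0^n$. By (16), those above one have product at most $e^{Cn}$. So at most $\varepsilon n$ of them are below $\delta$, for a suitable $\delta$. For larger $I$, pass to a subset. This proves the second claim with $4\varepsilon$ in place of $\varepsilon$. ∎

### Step 2: tightness and stability

For $s\in\mathbb R^n$, let $\Delta_\varepsilon(s)$ be the difference between its $\lceil\varepsilon n\rceil$-th largest and $\lceil\varepsilon n\rceil$-th smallest coordinates.

**Lemma 5.** *For each $\varepsilon\in(0,1/4)$ there are $\eta,R>0$ such that, w.h.p., all $\eta$-balanced vectors $t,t'$ satisfy*

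*(a) $\Delta_\varepsilon(t)\le R$;*

*(b) $\Delta_\varepsilon(t'-t)\le\varepsilon$.*

*Proof:* For a set $I$, put $B_I=\sum_{i\in I}e^{t_i}v_iv_i^{\mathsf T}$ and $\mathcal M_I=B(t)^{-1/2}B_IB(t)^{-1/2}$. Then $\mathcal M_I+\mathcal M_{I^c}=I_N$, and
$$
\operatorname{tr}\mathcal M_I=\sum_{i\in I}h_i,\qquad \operatorname{tr}\mathcal M_I\mathcal M_{I^c}=\sum_{i\in I,\,l\notin I}P_{il}^2.
$$

Apply Lemma 4 with a small parameter $\varepsilon'$. Suppose that $r$ indices in $I$ have $t_i\ge a$, and that all but $r'$ indices in $I^c$ have $t_i\le b$. There is then a subspace of dimension at least $\min(r,N)-r'-2\varepsilon'n$ on which the quadratic form of $B_I$ is at least $e^a\delta^2$ and that of $B_{I^c}$ is at most $e^bR^2$. By the minimax principle,
$$
\mathcal M_I\text{ has at least }\min(r,N)-r'-2\varepsilon'n\text{ eigenvalues}\ \ge f(\kappa e^{a-b}), \tag{17}
$$
where $\kappa$ depends only on $\varepsilon'$.

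*(a)* Suppose that $\Delta_\varepsilon(t)>D\lceil1/\varepsilon'\rceil$. Between the two order statistics there is then an interval $(b,a)$ of length $D$ containing at most $\varepsilon'n$ coordinates. The set $I=\{i:t_i\ge a\}$ has size between $\varepsilon n$ and $(1-\varepsilon)n$. By (17),
$$
c_N|I|+\eta n\ge\operatorname{tr}\mathcal M_I\ge\big(\min(|I|,N)-3\varepsilon'n\big)f(\kappa e^D).
$$
But $\min(|I|,N)-c_N|I|\ge c_N(1-c_N)\varepsilon n$. This is a contradiction if $\varepsilon'$ and $\eta$ are small and $D$ is large.

*(b)* Subtract from $t$ and $t'$ their medians, and put $s=t'-t$. By (a), applied with $\varepsilon'$, all but $4\varepsilon'n$ coordinates of $t+\tau s$ lie in a fixed interval, for every $\tau\in[0,1]$.

Let $\varepsilon n\le|I|\le(1-\varepsilon)n$. Then
$$
\min(|I|,N)+\min(|I^c|,N)-N\ge\min(\varepsilon,c_N,1-c_N)\,n.
$$
Apply (17) to $I$ and to $I^c$, at the point $t+\tau s$ and with $\varepsilon'$ small. A positive fraction of the eigenvalues of $\mathcal M_I$ are then bounded away from both $0$ and $1$. Hence
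$$
\sum_{i\in I,\,l\notin I}P_{il}(t+\tau s)^2\ge\kappa_1n, \tag{18}
$$
where $\kappa_1$ does not change when $\eta$ is decreased.

Let $\Delta=\Delta_\varepsilon(s)$. Clip $s$ at the two order statistics defining $\Delta$, and shift it to obtain $\bar s\in[0,\Delta]^n$. Integrating (18) over the level sets of $\bar s$ gives $\sum_{i,l}P_{il}^2|\bar s_i-\bar s_l|\ge2\kappa_1n\Delta$. Now use (15), the Cauchy–Schwarz inequality and $\sum_{i,l}P_{il}^2=N$:
$$
2\eta n\Delta\ge\bar s^{\mathsf T}\big(h(t')-h(t)\big)\ge\frac12\int_0^1\sum_{i,l}P_{il}(t+\tau s)^2(\bar s_i-\bar s_l)^2\,d\tau\ge\frac{2\kappa_1^2n^2\Delta^2}{N}.
$$
Thus $\Delta\le\eta/\kappa_1^2$, and it suffices to decrease $\eta$. ∎

By (a) and the normalization, the median of $t^*$ is bounded. The empirical distributions of $t^*$ are therefore tight.

### Step 3: a local balanced vector

For $\lambda\in(0,1)$, define
$$
\Phi(t)=t-\tfrac12\big(h(t)-c_N\mathbf 1+\lambda t\big).
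$$
This map is a Euclidean contraction with ratio $1-\lambda/2$, and it preserves the cube $\mathcal Q=[-1/\lambda,1/\lambda]^n$. Let $t^\lambda$ be its fixed point.

Given $\varepsilon$, tightness lets us change at most $\varepsilon n$ coordinates of $t^*$ to obtain a vector $\bar t\in[-R,R]^n$. Then $\|h(\bar t)-c_N\mathbf 1\|\le\sqrt{2\varepsilon n}$. Since $\|t^\lambda-\bar t\|\le\frac2\lambda\|\Phi(\bar t)-\bar t\|$,
$$
\|h(t^\lambda)-c_N\mathbf 1\|=\lambda\|t^\lambda\|\le\sqrt{2\varepsilon n}+2\lambda R\sqrt n.
$$
For any given $\eta$, the vector $t^\lambda$ is therefore w.h.p. $\eta/2$-balanced once $\lambda$ is small. Fix such a $\lambda$.

For an integer $D$, form $V^D$ in two stages. First keep only the entries of $V$ with modulus in $[1/D,D]$. Then set to zero the rows and columns that have more than $D^3$ nonzero entries. In particular $\|V^D\|\le D^4$.

The entries above $D$ have expected number $O(nD^{-\alpha})$. The erased rows and columns have expected number $O(n/D)$. By Karamata's theorem, the entries below $1/D$ have expected sum of squares $O(nD^{\alpha-2})$. So, given $\varepsilon$, for large $D$ and $n$ and with probability at least $1-\varepsilon$,
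$$
V-V^D=V_1+V_2,\qquad \operatorname{rank}V_1\le\varepsilon n,\qquad \|V_2\|_F^2\le\varepsilon n. \tag{19}
$$

Let $\psi(x)=x/(x+\theta)$ and $X=Ve^{t/2}$. By Lemma 4, $n^{-1/2}\|P(t)-\psi(X^{\mathsf T}X)\|_F$ is small for small $\theta$, uniformly over $t\in\mathcal Q$. The map $X\mapsto\psi(X^{\mathsf T}X)$ is bounded by one in spectral norm and Lipschitz in Frobenius norm. It turns a perturbation of rank $r$ into one of rank at most $2r$. By (19), we may therefore replace $V$ by $V^D$ at a small cost, and then $\psi$ by a polynomial $\tilde\psi$. The vector
$$
\tilde h(t)=\operatorname{diag}\tilde\psi\big(e^{t/2}(V^D)^{\mathsf T}V^De^{t/2}\big)
$$
then satisfies $\sup_{t\in\mathcal Q}\|\tilde h(t)-h(t)\|\le\varepsilon_1\sqrt n$ with probability at least $1-\varepsilon_1$, where $\varepsilon_1$ is as small as we wish.

Define $\tilde\Phi$ like $\Phi$, with $\tilde h$ and $c$ in place of $h$ and $c_N$, followed by clipping to $\mathcal Q$. Let $\tilde t=\tilde\Phi^r(0)$. By contraction,
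$$
\|\tilde t-t^\lambda\|\le\big((1-\lambda/2)^r+2\varepsilon_1\big)\frac{\sqrt n}{\lambda}.
$$
Since $h$ is 1-Lipschitz, $\tilde t$ is $\eta$-balanced for $r$ large and $\varepsilon_1$ small.

Each $\tilde t_i$ is a bounded function of a neighborhood of column $i$, of fixed radius, in the weighted graph of $V^D$. This function is continuous in the edge weights. On a tree it does not depend on their signs, because a closed walk crosses each edge an even number of times. The same is true of the diagonal entries of any power of $\tilde B=V^De^{\tilde t}(V^D)^{\mathsf T}$.

Proposition 3 now shows that the empirical distribution of $\tilde t$ and the eigenvalue distribution of $\tilde B$ have deterministic limits. These limits depend only on $\alpha$, $c$ and the parameters $\lambda,D,\tilde\psi,r$.

### Step 4: conclusion

Let $\sigma$ be the deterministic shift for which the limit law of $\tilde t_i+\sigma$ satisfies the normalization of $t^*$. Note that $|\sigma|\le1/\lambda$.

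Given $\varepsilon$, choose $\eta$ by Lemma 5. Then all but $2\varepsilon n$ coordinates of $t^*-\tilde t-\sigma\mathbf 1$ are within $\varepsilon$ of a common value. This value is $O(\varepsilon)$. Indeed, both vectors are asymptotically normalized, $t^*$ is tight, and $x\mapsto f(e^x)$ is increasing with derivative bounded below on compact sets.

Hence, up to a perturbation of rank at most $2\varepsilon n$, the matrices $B(t^*)$ and $e^\sigma B(\tilde t)$ are within a factor $e^{O(\varepsilon)}$ of each other in the semidefinite order. By (19) and the Hoffman–Wielandt inequality, the eigenvalue distributions of $e^\sigma B(\tilde t)$ and $e^\sigma\tilde B$ are close when $D$ is large.

Measure distances between laws on $[0,\infty]$ by the Lévy distance between their images under $f$. We have shown the following for each $\varepsilon$ and all large $n$. With probability at least $1-\varepsilon$, the eigenvalue distribution of $B(t^*)$ and the empirical distribution of the weights are within $O(\varepsilon)$ of deterministic laws that do not depend on $n$.

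These laws form Cauchy families as $\varepsilon\to0$. We call their limits $\mu_{\alpha,c}$ and $\nu_{\alpha,c}$. For two distributions of $\xi$ with the same $\alpha$, the parameters can be chosen to suit both, so the limits coincide. By Lemma 4 and the tightness of $t^*$, neither limit has mass at $0$ or $\infty$.

Finally, suppose that $\nu_{\alpha,c}$ is a point mass. The continuity properties of $h$ then give $\|h(0)-c_N\mathbf 1\|_1=o(n)$. However, (3) gives $h_i(0)\ge V_{ji}^2/\sum_lV_{jl}^2$ for every row $j$. With probability bounded away from zero, a row has one entry that carries a fraction at least $(1+c)/2$ of its squared norm. The rows are independent, and the position of this entry is uniform. So w.h.p. at least $\kappa n$ columns have $h_i(0)\ge(1+c)/2$, which is a contradiction. ∎

## Appendix E: Proof of Corollary 1

Let $O=[s_1,\dots,s_r]$ and $M(z)=O^{\mathsf T}(\hat\Sigma_N-z)^{-1}O$. Let $\Pi$ be the projector on the range of $U$.

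By (9), a unit vector $Uz$ has $\|z\|\le C$ and $\|Hz\|\le C$. So (6) gives, for a deterministic unit vector $s$,
$$
\|\Pi s\|\le C\|s_J\|+Cn^{-1/2}\|Z_T^{\mathsf T}s\|+o(1).
$$
This tends to zero, since $\mathrm E\|s_J\|^2\le n\bar F(L)$ and $\mathrm E\|Z_T^{\mathsf T}s\|^2=\mathrm E|T|=o(n)$.

Fix $x>\lambda_+$, and apply Lemma 1-(b) to the span of the columns of $O$ and $U$. We obtain
$$
O^{\mathsf T}(\tilde S-x)^{-1}O\to g(x)I,\qquad \|\Pi(\tilde S-x)^{-1}O\|\to0.
$$
By Theorem 1-(II), $\|B\|$ and $\|(\hat\Sigma_N-x)^{-1}\|$ are bounded. The resolvent identity applied to (8) then gives $M(x)\to g(x)I$. By Vitali's theorem, this convergence is locally uniform on $\mathbb C\setminus[0,\lambda_+]$.

Write $\Gamma=\operatorname{diag}(\theta_\ell)$ and $D=\Gamma(I+\Gamma)^{-1}$. Since $\hat C_N=C_N^{1/2}\hat\Sigma_NC_N^{1/2}$, the eigenvalues of $\hat C_N$ above $\lambda_++\varepsilon$ are w.h.p. the zeros of $\det(I+zM(z)D)$ there. The squared overlaps are given by the residues of
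$$
O^{\mathsf T}(\hat C_N-z)^{-1}O=(I+\Gamma)^{-1/2}\big(I+zM(z)D\big)^{-1}M(z)\,(I+\Gamma)^{-1/2}.
$$
As in [23], Hurwitz's theorem and Cauchy's formula show that their limits depend only on the limit of $M$. This limit is the same as for the Gaussian SCM, for which the stated values are given in [21]. ∎

## Appendix F: Useful lemmas and results

We use the Marčenko–Pastur theorem for triangular arrays with bounded moments of order $2+\eta$ [24]. We also use that the singular values of a standard Gaussian $p\times q$ matrix, $p\le q$, lie in $[\sqrt q-\sqrt p-t,\sqrt q+\sqrt p+t]$ with probability at least $1-2e^{-t^2/2}$ [25].

**Proposition 1 (Spectrum universality [16]).** *Let $X=X_0+\sum_iX_i$ be a symmetric $d\times d$ matrix, where $X_0$ is deterministic and the $X_i$ are independent and centered, with $\|X_i\|\le R$. Let $G$ be an independent Gaussian matrix whose entries have the same means and covariances as those of $X$. Put*
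$$
\sigma^2=\|\mathrm E(X-X_0)^2\|,\qquad \sigma_*^2=\sup_{\|v\|=\|w\|=1}\mathrm E\big(v^{\mathsf T}(X-X_0)w\big)^2.
$$
*For $t\ge0$, with probability at least $1-de^{-t}$, the Hausdorff distance between the spectra of $X$ and $G$ is at most*
$$
C\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big),
$$
*where $C$ is universal.*

**Proposition 2 (Convex concentration [26]).** *Let $z$ have independent entries bounded by $b$, and let $\varphi$ be convex and 1-Lipschitz. Then $\varphi(z)$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(Cb^2)}$, where $C$ is universal.*

**Proposition 3 (Local convergence, see [17], [18]).** *In the setting of Theorem 3, consider the bipartite graph of the entries of $V$ with modulus in $[1/D,D]$, weighted by these moduli. The empirical distribution of its neighborhoods of any fixed radius, rooted at rows or at columns, converges in probability to the corresponding law for a two-type Galton–Watson tree. In this tree, rows and columns have Poisson numbers of children, with means $D^\alpha-D^{-\alpha}$ and $c(D^\alpha-D^{-\alpha})$ respectively. The edge weights are i.i.d. with density proportional to $x^{-\alpha-1}$ on $[1/D,D]$.*

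This is the usual local limit of a sparse bipartite Erdős–Rényi graph with i.i.d. edge marks. Deleting the vertices of large degree is a local operation, so the conclusion carries over to $V^D$.
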